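# Two-Mass Towers Generate the Space of Scalar Amplitudes With and Without Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a generating set for the Wilson coefficients allowed by positivity in the $2\to2$ scattering of identical massless scalars in $D\ge4$. With all null constraints imposed, the scalarless region is the closure of the scalar-subtracted, unitary, finite linear combinations of one explicit rational amplitude with two mass parameters. These combinations are stripped maximally supersymmetric amplitudes. This proves that maximal supersymmetry determines the whole non-supersymmetric region, as Berman, Elvang, Geiser and Lin suggested. We also prove that scale-invariant bounds on coefficients of order at most $K$ are not improved by null constraints of higher order. It follows that the Convex Hull Conjecture of the same authors is false, already in the $(g_3/g_2,g_4/g_2)$-plane. Its unsubtracted version fails too, because there are unitary amplitudes with $g_3<0$ that vanish in the Regge limit.

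## 1 Introduction

Positivity bounds work by exclusion. Dispersion relations express Wilson coefficients as averages over the massive spectrum, crossing symmetry adds null constraints, and a dual functional then rules out part of coupling space [2–6]. This procedure does not say which amplitudes fill the part that remains.

We address that question for identical massless scalars without gravity. At weak coupling the low-energy expansion is

$$A=g_0+g_2(s^2+t^2+u^2)+g_3\,stu+g_4(s^2+t^2+u^2)^2+\dots \tag{1.1}$$

We assume a mass gap, positive partial waves, fixed-$u$ analyticity, and

$$\lim_{|s|\to\infty}A(s,u)/s^{n_0}=0\qquad(u<0\text{ fixed}).\tag{1.2}$$

Following [1], the cases $n_0=2$ and $n_0=0$ are called the 2SDR and 0SDR bootstraps. The second describes maximally supersymmetric amplitudes with the factor $s^2+t^2+u^2$ removed. We write $\mathcal C_2$ and $\mathcal C_0$ for the allowed cones in the limit $k_{\max}\to\infty$ of infinitely many null constraints, and $\mathcal C_{\rm ss}$ for the scalarless part of $\mathcal C_2$.

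Berman, Elvang, Geiser and Lin [1] proposed a description of these cones on numerical evidence. Their *extremal theories* maximize the spin-2 coupling at the mass gap, for a given distance $\mu_c$ to the next state. Their Convex Hull Conjecture states that this one-parameter family and its mass scalings generate $\mathcal C_{\rm ss}$. They also reconstructed part of the family from 0SDR solutions, and suggested that supersymmetric amplitudes might therefore determine all of $\mathcal C_2$. We settle the conjecture and the suggestion.

### A Generating Set

The building block is the *two-mass tower*

$$T_{x,y}=\sum_{\text{6 perms of }s,t,u}\frac1{(1-xs)(1-yt)} .\tag{1.3}$$

For $x=y$ it is proportional to the infinite spin tower of [2]. A *tower amplitude* is a finite real linear combination of the $T_{x,y}$ whose partial waves are all non-negative. Its coefficients may have either sign. We write $A^{\rm ss}$ for $A$ with its scalar exchanges subtracted.

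> **Theorem 1.** *Let $A$ range over the tower amplitudes with all masses above the gap. Then $\mathcal C_0$ is the closure of the set of $A$, and $\mathcal C_{\rm ss}$ is the closure of the set of $A^{\rm ss}$. The cone $\mathcal C_2$ is the closed cone generated by the $A^{\rm ss}$ and the scalar exchanges.*

So the dual bounds become optimal as $k_{\max}\to\infty$: every surviving point is a limit of rational functions that obey all the assumptions exactly.

Rational amplitudes have been used before to rule in parts of allowed regions [2,7,8], and towers at several masses appear in [9–11]. Primal and dual bounds have been compared numerically, for example in [12], and the dual region has been characterized as a moment problem [13]. We know of no earlier proof that an explicit class of amplitudes fills the region.

### Supersymmetry Is Enough

For every tower amplitude $A$, the product $(s^2+t^2+u^2)A$ is a unitary, maximally supersymmetric amplitude with $n_0=2$. Theorem 1 therefore has the following consequence.

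> **Corollary.** *Stripping the supersymmetry factor and subtracting scalars maps the maximally supersymmetric amplitudes onto a dense subset of $\mathcal C_{\rm ss}$. Adding scalars back gives a dense subset of the entire non-supersymmetric region.*

In [1] this conclusion depended on two conjectures. Here it is unconditional.

### The Convex Hull Conjecture Fails

The same method gives a finite answer for bounds that do not refer to the gap.

> **Theorem 2.** *Take any point allowed by the 0SDR bootstrap, or by the scalarless 2SDR bootstrap, at $k_{\max}=K$. Its coefficients through order $K$ are a limit of those of tower amplitudes $A$, or of $A^{\rm ss}$ respectively, if the masses in $A$ are unrestricted.*

Tower amplitudes have finitely many masses, so each can be rescaled to respect the gap. Hence null constraints beyond order $K$ never improve a scale-invariant bound on the coefficients through order $K$. Define

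$$c_D=18+\frac{512\,(D-1)(D+1)^2}{(D-2)^2(7D+8)},\qquad c_4=\frac{854}{3}.\tag{1.4}$$

> **Theorem 3.** *For every $D\ge4$:*
>
> *(a) The supremum of $g_3^2/(g_2g_4)$ over $\mathcal C_{\rm ss}$ equals $c_D$. The extremal theories of [1], their mass scalings and the scalar exchanges all obey $g_3^2\le c'g_2g_4$ with one constant $c'<c_D$. The Convex Hull Conjecture is therefore false in the $(g_3/g_2,g_4/g_2)$-plane.*
>
> *(b) There is a tower amplitude with $g_3<0$, whereas every 0SDR extremal theory has $g_3\ge g_0/2$. The 0SDR version of the conjecture is therefore false in the $(g_2/g_0,g_3/g_0)$-plane.*

The inequality $g_3^2\le c_4\,g_2g_4$ is due to Chiang, Huang, Li, Rodina and Weng [13], who derived it from the first null constraint. What is new is that it remains sharp when all null constraints are imposed.

### Outline

Section 2 defines the allowed regions and the tower amplitudes. Section 3 shows that any inequality valid for towers follows from positivity and a generalized null constraint. Section 4, the main step, expands every generalized null constraint in ordinary ones. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6. We discuss open questions in Section 7. Appendix A contains the Gegenbauer estimates, and Appendix B states the two classical theorems we use.

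## 2 Dispersion Relations, Allowed Regions, and Tower Amplitudes

### 2.1 Dispersion Relations

We set $M_{\rm gap}=1$ and omit massless poles. A state is labelled by its inverse mass squared $x\in(0,1]$ and its even spin $j$. It contributes a pole $\rho\,G_j(1+2xu)/(1-xs)$ with $\rho\ge0$. The Gegenbauer polynomial is normalized by $G_j(1)=1$, and with $\mathcal J^2=j(j+D-3)$ it is

$$G_j(1+2\tau)=\sum_n v_{j,n}\tau^n,\qquad v_{j,n}=\frac{\prod_{i=0}^{n-1}\big(\mathcal J^2-i(i+D-3)\big)}{n!\,\big(\frac{D-2}2\big)_n}\ge0 .\tag{2.1}$$

Write $A=\sum a_{k,q}s^{k-q}u^q$, and call $a_{k,q}$ *accessible* if $k-q\ge n_0$. The fixed-$u$ dispersion relation gives $a_{k,q}=\langle W_{k,q}\rangle$ for the accessible coefficients [1,2]. The bracket is a positive sum over states, and

$$W_{k,q}(x,j)=x^{k-q}\,[u^q]\;G_j(1+2xu)\Big(1+\frac{(-1)^{k-q}}{(1+xu)^{k-q+1}}\Big),\tag{2.2}$$

where $[u^q]$ extracts a Taylor coefficient. In particular,

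$$g_0=\langle2\rangle,\qquad g_2=\langle x^2\rangle,\qquad g_3=\langle x^3(3-2v_{j,1})\rangle,\qquad g_4=\tfrac12\langle x^4\rangle,\tag{2.3}$$

where the first relation needs $n_0=0$.

A *null constraint of order $k$* is a combination $\sum_qe_qa_{k,q}$ of accessible coefficients that vanishes on every $stu$-symmetric polynomial. Its *null kernel* is $\sum_qe_qW_{k,q}$.

### 2.2 Allowed Regions

A symmetric expansion is *allowed at $k_{\max}=K$* if its accessible coefficients with $k\le K$ lie in the closed convex cone generated by the vectors $\big(W_{k,q}(x,j)\big)$. These are exactly the points that no dual functional of order $K$ excludes. In the scalarless bootstrap only $j\ge2$ is used.

The cones $\mathcal C_0,\mathcal C_2,\mathcal C_{\rm ss}$ consist of the expansions allowed for every $K$. For $n_0=2$ the coefficient $g_0$ is ignored. Limits and closures are taken coefficient by coefficient.

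Taking closures introduces states of infinite mass and spin, as in [14]. Put $\beta=\mathcal J^2x$, and let $X$ be the closure of the set of states in the $(x,\beta)$-plane. This adds the half-line $x=0$, $\beta\ge0$. The functions $V_n=x^nv_{j,n}$, and $x^{-n_0}W_{k,q}$ for accessible $(k,q)$, are polynomials in $(x,\beta)$. On $X$ we have $0\le V_n\le\beta^n/\big(n!(\frac{D-2}2)_n\big)$. So

$$\mathcal G(u)=\sum_nV_nu^n,$$

which equals $G_j(1+2xu)$ for $x>0$, is continuous on $X$ and entire in $u$.

**Lemma 1.** *Every point of $\mathcal C_0$, $\mathcal C_2$ or $\mathcal C_{\rm ss}$ has a positive measure $\mu$ on $X$ such that, for accessible $(k,q)$,*

$$a_{k,q}=\int x^{-n_0}W_{k,q}\,d\mu,\qquad m_n\equiv\int V_n\,d\mu\le C(1+n)^5\sum_{i\le n_0}m_i .\tag{2.4}$$

*Here $C$ is an absolute constant. For $\mathcal C_{\rm ss}$ the measure is supported on the closure of the states with $j\ge2$.*

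*Proof.* The argument follows Martin's use of positivity to enlarge an analyticity domain [15]. Equation (2.2) gives

$$\sum_qx^{-n_0}W_{q+n_0,q}\,u^q=\mathcal G(u)\big[1+(1+xu)^{-n_0-1}\big].$$

For $0\le x\le1$, the series $[(1-u)(1+xu)]^{-1}=\sum_nu^n\frac{1-(-x)^{n+1}}{1+x}$ has non-negative coefficients. Multiplying by $(1-u)^{-n_0-1}$ therefore gives, on $X$,

$$2V_n\le[u^n]\,(1-u)^{-n_0-1}\sum_qx^{-n_0}W_{q+n_0,q}\,u^q .\tag{2.5}$$

By definition there are finitely supported positive measures whose integrals of $x^{-n_0}W_{k,q}$ converge to $a_{k,q}$ for every accessible $(k,q)$. By (2.5), each $\int V_n$ stays bounded along this sequence. Since $V_n$ grows like $\beta^n$, the sequence is tight and every polynomial is uniformly integrable. A weak limit $\mu$ therefore represents the $a_{k,q}$.

For $q\ge n_0$, crossing gives $a_{q+n_0,q}=a_{q+n_0,n_0}$. By (2.2), this is bounded by a constant times $(1+q)^{n_0}\sum_{i\le n_0}m_i$. The same bound holds directly for $q<n_0$. Integrating (2.5) gives (2.4). ∎

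In particular, $\mathcal G(u_0)$ is $\mu$-integrable for every $0\le u_0<1$.

### 2.3 Tower Amplitudes

Near $s=1/x$, the term $T_{x,y}$ has a pole $1/(1-xs)$ with coefficient

$$\frac1{1-yt}+\frac1{1-yu}=\frac r{r-\tau}+\frac r{1+r+\tau}\equiv\sum_{j\ \rm even}q_j(r)\,G_j(1+2\tau),\tag{2.6}$$

where $r=x/y$ and $\tau=xu$. The pole at $s=1/y$ follows by exchanging $x$ and $y$, and for $x=y$ the two contributions add. Appendix A shows that $q_j(r)>0$ for $r>0$. Expanding (2.6) in $\tau$ gives

$$\sum_jq_j(r)\,v_{j,n}=r\big[r^{-n-1}-(-1-r)^{-n-1}\big]\le2r^{-n}.\tag{2.7}$$

For a real, symmetric, finitely supported function $\sigma(x,y)$, define

$$A_\sigma=\tfrac12\sum_{x,y}\sigma(x,y)\,T_{x,y},\qquad \rho_j(x)=\sum_y\sigma(x,y)\,q_j(x/y).\tag{2.8}$$

At fixed $u$, $A_\sigma$ is rational in $s$, has only real poles, and vanishes at infinity. Its partial fraction expansion is the unsubtracted dispersion relation with weights $\rho_j(x)$. It is a tower amplitude when all $\rho_j(x)\ge0$.

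### 2.4 Scalar Subtraction and Supersymmetry

The scalar exchange is

$$A^{(0)}_x=\frac1{1-xs}+\frac1{1-xt}+\frac1{1-xu}.$$

It is symmetric, and its coefficients with $k-q\ge2$ are $W_{k,q}(x,0)$. Hence, for a tower amplitude with masses above the gap,

$$A^{\rm ss}=A-\sum_x\rho_0(x)A_x^{(0)}$$

lies in $\mathcal C_{\rm ss}$. For the same reason, removing the scalar part of the measure in Lemma 1 writes any point of $\mathcal C_2$ as a point of $\mathcal C_{\rm ss}$ plus a positive superposition of scalar exchanges. The last sentence of Theorem 1 thus follows from the statement about $\mathcal C_{\rm ss}$.

As in [1], a maximally supersymmetric amplitude means $s^2+t^2+u^2$ times a 0SDR amplitude. In terms of the scattering cosine $z$, the prefactor is $s^2(3+z^2)/2$. This is a positive combination of $G_0$ and $G_2$, so it preserves positivity of the partial waves. The Corollary therefore follows from Theorem 1.

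## 3 From Inequalities to Generalized Null Kernels

We treat two cases together. In the 0SDR case, $n_0=0$ and we evaluate functionals on $A$. In the scalarless case, $n_0=2$ and we evaluate them on $A^{\rm ss}$.

Let $\ell$ be a linear combination of accessible coefficients of order at most $K$. Let $\ell_j(x)$ be the corresponding combination of the $W_{k,q}(x,j)$, with $\ell_0(x)$ set to zero in the scalarless case. Define

$$L(x,y)=\sum_j\ell_j(x)\,q_j(x/y),\qquad \bar L(x,y)=\sum_j|\ell_j(x)|\,q_j(x/y).$$

The value of $\ell$ on (2.8) is then $\sum\sigma(x,y)L(x,y)$.

The kernel $\ell_j(x)$ is a finite combination of terms $x^kv_{j,n}$ with $k-n\ge n_0$. By (2.7), each contributes at most a constant times $x^{k-n}y^n$ to $\bar L$. In the scalarless case we may also use $v_{j,0}\le v_{j,1}\le v_{j,2}$, valid for $j\ge2$, to extract a factor $y^2$. In both cases,

$$\bar L(\Lambda x,\Lambda y)\le C\Lambda^K\min(x,y)^{n_0}\qquad(0<x,y<1\le\Lambda).\tag{3.1}$$

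A *generalized null kernel with constant $M$* is a family of real functions $\chi_j(x)$ on $(0,1)$ such that, for all $x,y\in(0,1)$,

$$\sum_j|\chi_j(x)|\,q_j(x/y)\le Mx^{n_0},\qquad F(x,x/y)=-F(y,y/x),\tag{3.2}$$

where $F(x,r)=\sum_j\chi_j(x)q_j(r)$. The second condition says that $\chi$ averages to zero on every $T_{x,y}$. No regularity in $x$ is assumed.

**Lemma 2.** *Let $I=(0,1)$ or $I=(0,\infty)$. Suppose $\ell\ge0$ on all tower amplitudes with $x,y\in I$. Then there are functions $\chi_j$ on $I$ with*

$$\ell_j(x)+\chi_j(x)\ge0 .$$

*If $I=(0,1)$, then $\chi$ is a generalized null kernel. If $I=(0,\infty)$, then for every $\Lambda\ge1$, $\chi_j(\Lambda x)$ is a generalized null kernel with constant $3C\Lambda^K$.*

*Proof.* Let $\mathcal V$ be the space of all finitely supported real functions $\sigma$ on $I^2$. Let $\mathcal U$ be the subspace of symmetric functions, and $\mathcal P$ the cone on which all $\rho_j(x)$ in (2.8) are non-negative. Since

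$$\sigma(x,y)+|\sigma(x,y)|+|\sigma(y,x)|\ge0,$$

we have $\mathcal V=\mathcal U+\mathcal P$. The functional $\sum\sigma L$ is non-negative on $\mathcal U\cap\mathcal P$ by hypothesis. The M. Riesz theorem (Appendix B) extends it from $\mathcal U$ to a functional $\sum\sigma\Phi$ that is non-negative on $\mathcal P$. Thus

$$\Phi(x,y)\ge0,\qquad \Phi(x,y)+\Phi(y,x)=L(x,y)+L(y,x).\tag{3.3}$$

Fix $x$. The assignment $\big(q_j(x/y)\big)_j\mapsto\Phi(x,y)$ defines a positive functional on the span of these sequences. By the same theorem, it extends positively to all sequences whose absolute value is dominated by an element of that span. Let $\phi_j(x)\ge0$ be its value on the sequence that is 1 at spin $j$ and 0 elsewhere.

Given $y$, choose $y'>y$ in $I$. By (A.2), $q_j(x/y)/q_j(x/y')\to0$ as $j\to\infty$. Far enough out, the tail of the sequence $q_j(x/y)$ therefore has value at most $\epsilon\,\Phi(x,y')$, for any $\epsilon>0$. Hence

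$$\Phi(x,y)=\sum_j\phi_j(x)\,q_j(x/y).$$

Set $\chi_j=\phi_j-\ell_j$. Antisymmetry follows from (3.3), which also gives

$$\sum_j|\chi_j(x)|\,q_j(x/y)\le2\bar L(x,y)+\bar L(y,x).$$

Now apply (3.1). ∎

## 4 Expanding Generalized Null Kernels

**Lemma 3.** *There is a number $\delta\in(0,1)$, depending only on $D$, such that every generalized null kernel has an expansion*

$$\chi_j(x)=\sum_{k\ge0}x^k\sum_{n=0}^{k-n_0}e_{k,n}\,v_{j,n}\quad(0<x<\delta),\qquad |e_{k,n}|\le M\delta^{-k-1}.\tag{4.1}$$

*The $k$-th term is an ordinary null kernel of order $k$.*

The idea is that $F$ has two antisymmetries, one from crossing and one from the restriction to even spins. Together they generate the permutations of three variables with zero sum. This lets us continue $F$ all the way around infinite mass.

### 4.1 Continuation in Both Masses

By (3.2) and (A.2), $F(x,\cdot)$ is holomorphic outside the ellipse $|r|+|1+r|\le1+2x$, including at $r=\infty$. The function $F(x,r)/r$ is odd under $r\to-1-r$. By (A.3),

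$$\chi_j(x)=\oint\frac{dr}{4\pi i\,r}\,F(x,r)\,G_j(1+2r),\tag{4.2}$$

where the contour encloses that ellipse.

Pass to squared masses $a=1/x$ and $b=1/y$, and set $N(a,b)=F(1/a,b/a)$. For real $a>1$, $N(a,\cdot)$ is holomorphic outside

$$\mathcal E_a=\{\,|b|+|a+b|\le a+2\,\}.$$

These ellipses grow with $a$, and all of them avoid

$$\Omega=\{\,|b|+{\rm Re}\,b>2\,\}.$$

Since $N(a,b)=-N(b,a)$, the same holds with $a$ and $b$ exchanged. The function $\tilde N=N/(ab)$ changes sign under $a\leftrightarrow b$. For real $a$, it also changes sign under $b\to c\equiv-a-b$.

Suppose $a>1$ is real and $|\arg(b-10)|<3\pi/4$. Then $|b|>7$ and $|\arg b|<3\pi/4$, so (A.4) gives $|N(a,b)|\le7^{D-3}M$. By the cross theorem (Appendix B), $N$ extends to a holomorphic antisymmetric function with the same bound on

$$|\arg(a-10)|+|\arg(b-10)|<3\pi/4 .\tag{4.3}$$

### 4.2 A Circuit Around Infinite Mass

Put $(a,b,c)=a\,(1,r,-1-r)$, with $r$ in a small disc $B$ centred at $e^{2\pi i/3}$. The three variables then have nearly equal modulus and lie at angles close to $2\pi/3$ from each other. With $\epsilon=\pi/30$, define

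$$H(a,r)=\begin{cases}\tilde N(a,b), & -\frac{2\pi}3-\epsilon<\arg a<\epsilon,\\[2pt] \tilde N(c,a), & -\epsilon<\arg a<\frac{2\pi}3+\epsilon,\\[2pt] \tilde N(b,c), & \frac{2\pi}3-\epsilon<\arg a<\frac{4\pi}3+\epsilon .\end{cases}\tag{4.4}$$

We have $2\pi/3+2\epsilon<3\pi/4$. So we can fix $B$, of radius below $1/10$, and a number $R_0>1$ such that each pair of arguments lies in (4.3) whenever $|a|>R_0$.

The definitions agree on the overlaps. The first two overlap in a sector containing the ray where $a$ is real and positive. On that ray,

$$\tilde N(c,a)=-\tilde N(a,c)=\tilde N(a,b),$$

so they agree throughout the sector by the identity theorem. The other two overlaps contain the rays where $c$ or $b$ is real and positive, and the argument there is the same after a cyclic permutation.

Thus $abH$ is single-valued, holomorphic and bounded by $2\cdot7^{D-3}M$ on $\{|a|>R_0\}\times B$. For real positive $a$ it equals $F(1/a,r)$. The singularity at $a=\infty$ is removable, so

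$$F(x,r)=\sum_{k\ge0}x^kf_k(r),\qquad |f_k(r)|\le2\cdot7^{D-3}MR_0^k\qquad(r\in B).\tag{4.5}$$

### 4.3 The Coefficients Are Rational

Apply the cross theorem again, now in the variables $(x,r)$. Use the interval $(0,\eta)$ inside the disc $|x|<1/R_0$, and the disc $B$ inside the exterior of the ellipse $|r|+|1+r|\le1+2\eta$. Since $\eta$ can be arbitrarily small, $F$ is holomorphic near $\{0\}\times(\hat{\mathbb C}\setminus[-1,0])$. So each $f_k$ is holomorphic off $[-1,0]$, including at infinity.

For $r>0$, the antisymmetry $F(x,r)=-F(x/r,1/r)$ gives

$$f_k(r)=-r^{-k}f_k(1/r).\tag{4.6}$$

The right side is holomorphic across $(-1,0)$ and has a pole of order at most $k$ at the origin. Also $f_k/r$ is odd under $r\to-1-r$ and vanishes at infinity. It is therefore rational, with poles only at $0$ and $-1$:

$$\frac{f_k(r)}r=\sum_{n=0}^ke_{k,n}\big[r^{-n-1}-(-1-r)^{-n-1}\big].\tag{4.7}$$

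The polynomial $[r(1+r)]^{k+1}f_k(r)/r$ has degree at most $2k+1$, and (4.5) bounds it on $B$. Cauchy's estimates at the centre of $B$ bound its Taylor coefficients there, and hence its values on $|r|=\frac12$, by $M$ times a fixed exponential in $k$. Reading off $e_{k,n}$ on that circle gives $|e_{k,n}|\le MR^{k+1}$, for some $R\ge R_0$ depending only on $D$.

Set $\delta=1/(4R)$. For $0<x<\delta$, both sides of (4.5) are holomorphic in $|r+\frac12|>\frac34$. They agree on $B$, so they agree on this whole region. Inserting (4.7) into (4.2) gives (4.1), for now with $0\le n\le k$.

Define

$$E(x,y)=\sum_{k,n}e_{k,n}\,x^{k-n}y^n,$$

which is holomorphic for $|x|,|y|<\delta$. Summing (4.1) against $q_j$ and using (2.7) gives

$$F(x,x/y)=E(x,y)+\frac x{x+y}\,E\Big(x,-\frac{xy}{x+y}\Big)\qquad(0<x,y<\delta).\tag{4.8}$$

If $n_0=2$, the left side is $O(x^2)$ by (3.2). Letting $x\to0$ gives $E(0,y)=0$. The last term is then $O(x^2)$, so $E$ is divisible by $x^2$. Hence $e_{k,n}=0$ unless $k-n\ge n_0$.

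### 4.4 Each Term Is a Null Kernel

The rational function $\tilde N_k(a,b)=a^{-k}f_k(b/a)/(ab)$ is odd under $a\leftrightarrow b$ and under $b\leftrightarrow c$. It is therefore also odd under $a\leftrightarrow c$. Its principal part at $b=0$ is

$$P(a,b)=\sum_ne_{k,n}\,a^{n-k-1}b^{-n-1}.$$

Both $\tilde N_k(a,b)-P(a,b)$ and $\tilde N_k(c,b)-P(c,b)$ are regular at $b=0$ for fixed $a\neq0$. Adding them shows that $P(a,b)+P(c,b)$ is regular there. With $x=1/a$, it follows that

$$\begin{aligned}x^k\sum_ne_{k,n}v_{j,n}&=a\operatorname*{Res}_{b=0}P(a,b)\,G_j(1+2xb)\\&=\frac a2\operatorname*{Res}_{b=0}\big[P(a,b)-P(c,b)\big]G_j(1+2xb)=\frac12\sum_qe_{k,q}W_{k,q}(x,j).\end{aligned}$$

The last step is (2.2).

The value of $\frac12\sum_qe_{k,q}a_{k,q}$ on $T_{x,y}$ is thus $x^kf_k(x/y)+y^kf_k(y/x)$, which vanishes by (4.6). The coefficient of $x^py^{k-p}$ in $T_{x,y}$ is $\sum_{\rm perms}s^pt^{k-p}$. These polynomials span all symmetric polynomials of degree $k$ on $s+t+u=0$. So $\sum_qe_{k,q}a_{k,q}$ is a null constraint, and Lemma 3 is proved. ∎

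## 5 Completeness of the Towers

### 5.1 With a Mass Gap

The series (4.1) is only known to converge at large mass. We reach the gap by analytic continuation in an overall mass scale $\lambda$.

**Lemma 4.** *Let $\chi$ be a generalized null kernel and $\mu$ a measure as in Lemma 1. For $0<\lambda<1$, the function $\psi_\lambda=x^{-n_0}\chi_j(\lambda x)$ extends continuously to $X$, and $\int\psi_\lambda\,d\mu=0$.*

*Proof.* For $\lambda<\delta$, Lemma 3 gives

$$\psi_\lambda=\sum_{k,n}\lambda^ke_{k,n}\,x^{k-n-n_0}V_n .$$

By (2.4) this can be integrated term by term. Each order gives zero, because it is a null constraint.

It remains to show that $\int\psi_\lambda d\mu$ is real-analytic on $(0,1)$. Fix $0<\lambda_0<u_0<1$. We show that $\psi_\lambda$ extends holomorphically to a complex disc around $\lambda_0$, the same for all points of $X$, and that there

$$|\psi_\lambda|\le C\,\mathcal G(u_0).\tag{5.1}$$

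The right side is integrable, so this suffices.

*Small $x$.* For $b\in(1,2)$, the function $N(1/x,b)=-N(b,1/x)$ is holomorphic in $|x|<\frac13$. For $x\in(0,\frac13)$, it is holomorphic in $b\in\Omega$. By the cross theorem it is holomorphic near $\{x=0\}\times\Omega$.

Now use (4.8) with $y=1/b$. Its last term is holomorphic near $\{x=0\}\times\mathbb C$. So (4.8) continues $E(x,1/b)$ to a neighbourhood of $\{0\}\times\Omega$. This continuation agrees with the power series, because $\Omega\cap\{|b|>1/\delta\}$ is connected. Thus $x^{-n_0}E(x,1/b)$ is holomorphic near $\{0\}\times(\hat{\mathbb C}\setminus\mathcal K)$, where

$$\mathcal K=\{\,|b|\le1/\delta,\ \ |b|+{\rm Re}\,b\le2\,\}$$

is compact and convex.

Choose a contour $\Gamma$ around $\mathcal K$ on which $\lambda_0(|b|+{\rm Re}\,b)<2u_0$. For small $x$, equation (4.1) becomes

$$\psi_\lambda=\oint_\Gamma\frac{db}{2\pi i\,b}\;x^{-n_0}E(\lambda x,1/b)\;\mathcal G(\lambda b).\tag{5.2}$$

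This is holomorphic in $\lambda$ and continuous at $x=0$.

As $x\to0$, we have $|u+1/x|-1/x\to{\rm Re}\,u$ uniformly on bounded sets. So there is an $x_*>0$ such that, for $0<x\le x_*$ and $\lambda$ near $\lambda_0$, the point $u=\lambda b$ lies in the ellipse

$$|u|+|u+1/x|\le1/x+2u_0 .$$

On that ellipse $|\mathcal G(u)|\le\mathcal G(u_0)$, by Appendix A. This proves (5.1) for $0<x\le x_*$, and for $x=0$ by continuity.

*The range $x_*\le x\le1$.* Fix $x_0$ in this range and put $a_0=1/(\lambda_0x_0)>1$. Apply the cross theorem to $N$. In the variable $a$, use a short real interval around $a_0$ inside a small disc contained in $\Omega$. In the variable $b$, use $(1,2)$ inside the exterior of $\mathcal E_{a_1}$, where $a_1$ is the right end of that interval. Shrinking the interval shows that $N$ is holomorphic near $\{a_0\}\times(\hat{\mathbb C}\setminus\mathcal E_{a_0})$.

In (4.2), take the contour $|r|+|1+r|=1+2r_1$ with $\lambda_0x_0<r_1<u_0x_0$. Then $\chi_j(\lambda x)$ is holomorphic in $\lambda$ for $(\lambda,x)$ in a neighbourhood of $(\lambda_0,x_0)$ that does not depend on $j$. For $x$ close to $x_0$,

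$$|\chi_j(\lambda x)|\le C\,G_j(1+2r_1)\le C\,G_j(1+2u_0x).$$

Finitely many such neighbourhoods cover $[x_*,1]$, which proves (5.1). ∎

*Proof of Theorem 1.* The towers lie in the closed cone $\mathcal C_0$, and their scalar subtractions lie in the closed cone $\mathcal C_{\rm ss}$.

Conversely, suppose a point $g$ of one of these cones lies outside the closure of the corresponding towers. Then some finite truncation of $g$ lies outside the closure of the truncated towers. The towers form a convex cone, so there is a finite-order functional $\ell$ that is non-negative on them and has $\ell(g)<0$.

Take $\chi$ from Lemma 2 with $I=(0,1)$, and let $\mu$ represent $g$. Let $g_\lambda$ be the point with coefficients $\lambda^ka_{k,q}$. By Lemma 4,

$$\ell(g_\lambda)=\int x^{-n_0}\big[\ell_j(\lambda x)+\chi_j(\lambda x)\big]\,d\mu\ge0\qquad(0<\lambda<1).$$

At $x=0$ the integrand is non-negative by continuity along states with $j\ge2$. Letting $\lambda\to1$ gives $\ell(g)\ge0$, a contradiction. ∎

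### 5.2 Without Reference to the Gap

*Proof of Theorem 2.* Let $\ell$ have order at most $K$, and suppose it is non-negative on tower amplitudes of all masses. Take $\chi$ from Lemma 2 with $I=(0,\infty)$. Apply Lemma 3 to $\chi_j(\Lambda x)$ for each $\Lambda\ge1$.

The $v_{j,n}$ are linearly independent as functions of even $j$, so the expansion coefficients are unique and equal $\Lambda^ke_{k,n}$. Therefore

$$|e_{k,n}|\le3C\,\Lambda^{K-k}\delta^{-k-1}.$$

Sending $\Lambda\to\infty$ gives $e_{k,n}=0$ for $k>K$. It also shows that the resulting finite sum equals $\chi_j(x)$ for all $x>0$. We conclude that

$$\ell_j(x)+\sum_{k\le K}(\text{null kernel of order }k)\ \ge\ 0\qquad\text{for all }x>0\text{ and all even }j.\tag{5.3}$$

Hence $\ell\ge0$ on every point allowed at $k_{\max}=K$. No such point can be separated from the convex cone of towers, which proves the theorem. ∎

## 6 The Convex Hull Conjecture

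### 6.1 The 2SDR Bootstrap

Through order four, the only non-trivial 2SDR null constraint is $a_{4,2}=3a_{4,0}$. In terms of the measure of Lemma 1 it reads [2]

$$\int\beta\,\big(2\beta-(5D-4)x\big)\,d\mu=0 .\tag{6.1}$$

Define

$$\gamma=3x-\frac{4\beta}{D-2},\qquad \Pi=\big(\beta-2(D-1)x\big)\big(\beta-4(D+1)x\big).$$

Then $g_2=\int d\mu$, $g_3=\int\gamma\,d\mu$ and $2g_4=\int x^2d\mu$. The function $\Pi$ is non-negative on $X$. It vanishes only at spins 2 and 4 and at $x=\beta=0$.

By (6.1), we may replace $\beta^2$ by $\frac{5D-4}2\beta x$ under the integral. This gives

$$\gamma^2\to9x^2+\frac{16(D+1)}{(D-2)^2}\,\beta x,\qquad \Pi\to8(D^2-1)x^2-\frac{7D+8}2\,\beta x .$$

Eliminating $\beta x$, we find

$$c_D\,g_4=\int\gamma^2d\mu+\frac{32(D+1)}{(D-2)^2(7D+8)}\int\Pi\,d\mu .\tag{6.2}$$

Together with the Cauchy–Schwarz inequality $g_3^2\le g_2\int\gamma^2d\mu$, this proves $g_3^2\le c_Dg_2g_4$.

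**The bound is approached.** Take one spin-2 state and one spin-4 state, with masses chosen so that $\gamma=-1$ for both. In $D=4$ they have $x=1/9$ and $x=1/37$. The integrand of (6.1) is negative at spin 2 and positive at spin 4, so positive weights can be chosen to satisfy it.

This point is allowed at $k_{\max}=4$ and has $g_3^2=c_Dg_2g_4$. By Theorem 2, there are scalar-subtracted tower amplitudes whose ratio $g_3^2/(g_2g_4)$ is arbitrarily close to $c_D$. Rescaling their masses above the gap does not change the ratio, and places them in $\mathcal C_{\rm ss}$.

**The bound is not attained.** Suppose a point of $\mathcal C_2$ with $g_4>0$ saturates it. Then $\Pi=0$ and $\gamma$ is a non-zero constant, $\mu$-almost everywhere. So $\mu$ is carried by spins 2 and 4 at $x>0$.

For these spins,

$$G_j(1+2\tau)=1+v_{j,1}\tau(1+\tau)+v_{j,4}\tau^2(1+\tau)^2,$$

so $v_{j,2}=v_{j,1}+v_{j,4}$ and $v_{j,3}=2v_{j,4}$. Equation (2.2) then gives

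$$W_{6,4}-W_{6,2}=x^6\big(2v_{j,4}-3v_{j,3}+4v_{j,2}-5v_{j,1}\big)=-x^6v_{j,1}<0 .$$

This contradicts the crossing relation $a_{6,4}=a_{6,2}$.

**It is missed uniformly when $g_4/g_2$ is bounded below.** Normalize $g_2=1$. Since $x\le1$, equation (6.1) and Cauchy–Schwarz give $\int\beta^2d\mu\le(5D-4)^2/4$. Lemma 1 then bounds every Wilson coefficient. So for $0<\epsilon\le\frac12$, the closed set

$$\mathcal C_2\cap\{g_2=1,\ g_4\ge\epsilon\}$$

is compact. The ratio $g_3^2/(g_2g_4)$ attains its maximum $c(\epsilon)$ on this set, and $c(\epsilon)<c_D$.

**The extremal theories have $g_4/g_2\ge1/8$.** For every cutoff $\mu_c$, the pure spin-2 exchange competes in the maximization that defines them [1].

Indeed, consider $y^{-2}T_{1,y}^{\rm ss}$ as $y\to0$. By (A.1) and (2.7), the spin-2 weight at $x=1$ tends to $\frac{D-2}{2(D-1)}$, and the higher spins at $x=1$ decouple. The other level moves to infinite mass. It contributes $\sum_{j\ge2}q_j(y)\to1$ to $g_2$, because $\sum_jq_j(y)\to1$ and $q_0(y)\to0$ by (2.6).

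So at any $k_{\max}$, the maximal spin-2 coupling obeys

$$\frac{|\lambda_2|^2}{g_2}\ge\frac{D-2}{3D-4}\ge\frac14 .$$

By (2.3), $g_4\ge|\lambda_2|^2/2$. Hence every extremal theory has $g_4/g_2\ge1/8$, and so does every limit of them in $\mu_c$ or $k_{\max}$. We have not assumed that the maximizer is unique.

*Proof of Theorem 3(a).* Put $c'=c(1/8)$. The set

$$\{g_2\ge0,\ \ g_4\ge0,\ \ g_3^2\le c'g_2g_4\}$$

is a closed convex cone, invariant under mass scaling. It contains the $k_{\max}\to\infty$ extremal theories. It also contains the scalar exchange at the gap, which has $g_4/g_2=1/2$. So it contains the closed convex hull of all their mass scalings. It does not contain the scalar-subtracted towers whose ratio exceeds $c'$. ∎

The same proof rules out any other proposed family of generators, with any number of parameters, on which $g_4/g_2$ is bounded away from zero. It also shows that the boundary with $g_3<0$ near the origin is not the mass-scaling parabola of any one theory.

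### 6.2 The 0SDR Bootstrap

*Proof of Theorem 3(b).* From (2.2), $W_{3,0}=0$ and $W_{3,1}=W_{3,2}$. So the null kernels of order three are the multiples of

$$W_{3,3}=x^3\,(2v_{j,3}-v_{j,2}+v_{j,1}-1).$$

Suppose $g_3\ge0$ for all tower amplitudes. Take (5.3) with $K=3$, divide by $x^3$, and let $x\to\infty$. This gives a constant $\kappa$ such that

$$3-2v_{j,1}+\kappa\,(2v_{j,3}-v_{j,2}+v_{j,1}-1)\ge0\qquad\text{for all even }j .$$

Large $j$ forces $\kappa>0$. At $j=2$ we have $v_{2,3}=0$ and $v_{2,1}=v_{2,2}>4$, so the left side is less than $-5-\kappa$. This is a contradiction. Some tower amplitude therefore has $g_3<0$, and we may rescale its masses above the gap.

The 0SDR extremal theories maximize the scalar coupling $|\lambda_0|^2/g_0$ at $x=1$. The pure scalar exchange, $\lim_{y\to0}\frac12T_{1,y}$, competes and has $|\lambda_0|^2/g_0=1/3$. So they obey $|\lambda_0|^2\ge g_0/3$.

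Adding the null constraint $a_{1,1}=\langle x(2v_{j,1}-1)\rangle=0$ to (2.3) gives

$$g_3=\big\langle\,2x^3+(x-x^3)(2v_{j,1}-1)\,\big\rangle .$$

The integrand equals 2 at $x=1$ and is at least $-1$ everywhere. Since $\langle1\rangle=g_0/2$,

$$g_3\ge2|\lambda_0|^2-\big(g_0/2-|\lambda_0|^2\big)\ge g_0/2 .$$

Mass scalings, positive combinations and limits all preserve $g_3\ge0$. The tower with $g_3<0$ lies outside their closed convex hull. ∎

## 7 Discussion

**A primal description.** The towers form a one-parameter family, labelled by the mass ratio, together with its mass scalings. This resembles the picture proposed in [1]. The difference is that one must take linear combinations with positive partial waves, and not only convex combinations. Equation (2.8) is a discrete Mandelstam representation, so Theorem 1 also says that assuming such a representation does not strengthen the positivity bounds.

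**Comparison with numerics.** The proofs are existence arguments and do not estimate how far the true region extends beyond the conjectured hull. The agreement found in [1] suggests that the difference is small in low-order projections.

Numerically, the lower boundary of the 0SDR region appears to follow the mass-scaling curve of the infinite spin tower [1,16]. The small negative lower bound on $g_3/g_0$ was expected in [1] to vanish as $k_{\max}\to\infty$. Theorem 3(b) shows that its limit is strictly negative, so that curve is not the exact boundary. In $D=6$, this means that positivity of $g_3$ cannot be derived from these four-point assumptions, even with $n_0=0$. It is not a counterexample to the $a$-theorem.

**Infinitely many spins at one mass.** Tower amplitudes have this feature, which the assumptions of [1] permit. Averaging over mass scalings with a narrow, smooth, positive weight turns the poles into cuts and changes any finite set of Wilson coefficients arbitrarily little. The results therefore do not depend on having poles. We have not shown that meromorphic amplitudes with finitely many spins at each mass, the class studied in [17], are dense.

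**Extremal theories.** By Theorem 1, each 2SDR extremal theory is a limit of scalar-subtracted, stripped supersymmetric amplitudes. We have not decided whether it is the image of a 0SDR *extremal* theory, as conjectured in [1]. The Corollary does not need that correspondence.

## A Gegenbauer Estimates

Let $\alpha=(D-3)/2$. For $r\notin[-1,0]$, write $1+2r=\frac12(\xi+\xi^{-1})$ with $|\xi|>1$. Then

$$\frac1{1+2r-z}=2\sum_nU_n(z)\,\xi^{-n-1},$$

where $U_n$ are the Chebyshev polynomials of the second kind. Insert the connection formula [18, §18.18]

$$U_n=\sum_m\frac{(n-2m+\alpha)\,(1-\alpha)_m\,(n-m)!}{\alpha\,m!\,(\alpha+1)_{n-m}}\,C^{(\alpha)}_{n-2m},\qquad C_j^{(\alpha)}=\frac{(2\alpha)_j}{j!}\,G_j .$$

The sum over $m$ gives ${}_2F_1(j+1,1-\alpha;j+\alpha+1;\xi^{-2})$. After Euler's transformation, the coefficients in (2.6) are

$$q_j(r)=8r\,\frac{(2\alpha)_j}{(\alpha)_j}\,\xi^{-j-1}(1-\xi^{-2})^{D-4}\,{}_2F_1\big(\alpha,\,j+2\alpha;\,j+\alpha+1;\,\xi^{-2}\big).\tag{A.1}$$

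This hypergeometric series has positive coefficients, so $q_j(r)>0$ for $r>0$. If $r_0>0$ corresponds to $\xi_0$ and $|\xi|\ge\xi_0$, then

$$\frac{|q_j(r)|}{q_j(r_0)}\le\frac{|r|}{r_0}\Big(\frac{\xi_0}{|\xi|}\Big)^{j+1}\Big(\frac{|1-\xi^{-2}|}{1-\xi_0^{-2}}\Big)^{D-4}.\tag{A.2}$$

The map $r\to-1-r$ sends $\xi\to-\xi$, so $q_j(r)/r$ is odd under it for even $j$. Applying Cauchy's formula to (2.6) gives, for even $j$ and $j'$,

$$\oint\frac{dr}{4\pi i\,r}\,q_j(r)\,G_{j'}(1+2r)=\delta_{jj'} .\tag{A.3}$$

The curve $|\xi|=\xi_0$ is the ellipse $|r|+|1+r|=1+2r_0$. As a Laurent polynomial in $\xi$, $G_j(1+2r)$ has non-negative coefficients. Hence $|G_j(1+2r)|\le G_j(1+2r_0)$ on and inside this ellipse.

Finally, let $|\arg r|<3\pi/4$, and choose $r_0$ so that $r$ lies on its ellipse. Then

$$|r|\ge r_0\ge\tfrac12(|r|+{\rm Re}\,r)\ge|r|/7 .$$

We also have $|1-\xi^{-2}|=4|r(1+r)|^{1/2}/|\xi|$. So (A.2) gives

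$$|q_j(r)|\le7^{D-3}\,q_j(r_0),\qquad r_0\ge|r|/7 .\tag{A.4}$$

## B Two Classical Theorems

**M. Riesz extension theorem** [19, Ch. 1]. Let $\mathcal P$ be a convex cone and $\mathcal U$ a subspace in a real vector space $\mathcal V$, with $\mathcal V=\mathcal U+\mathcal P$. Any linear functional on $\mathcal U$ that is non-negative on $\mathcal U\cap\mathcal P$ extends to a linear functional on $\mathcal V$ that is non-negative on $\mathcal P$.

The way Lemma 2 passes from a positive functional to a sum over spins is the standard argument for Choquet's adapted spaces [19].

**Cross theorem** [20; 21, Ch. 5]. Let $\Omega_1,\Omega_2$ be domains conformally equivalent to a disc, and let each $S_i\subset\Omega_i$ be a real interval or an open disc. Let $h_i$ be the upper-regularized supremum of the subharmonic functions that are at most 1 on $\Omega_i$ and at most 0 on $S_i$. Suppose $f$ is defined on

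$$(S_1\times\Omega_2)\cup(\Omega_1\times S_2)$$

and is holomorphic in either variable whenever the other is fixed in its $S_i$. Then $f$ extends uniquely to a holomorphic function on $\{h_1+h_2<1\}$, and the extension has the same supremum of $|f|$. Joint continuity is not assumed.

We use two special cases.

- Since $h_i<1$ on $\Omega_i$ and $h_i=0$ on $\bar S_i\cap\Omega_i$, the extension is holomorphic near $(\bar S_1\cap\Omega_1)\times\Omega_2$.
- For the sector $|\arg(a-a_*)|<\theta$, with $S$ its central half-line, $h=|\arg(a-a_*)|/\theta$. This gives (4.3).
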